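\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Pairs of points in a plane section]{On pairs of points in the plane section\\ of an integral curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $C\subset\mathbb P^3_k$ be an integral curve, with $k$ algebraically closed of any characteristic. Bonacini proved that the general curve of least degree through a general plane section of $C$ is irreducible, although the section need not be in uniform position. We give a short proof, by a dimension count on pairs of points of the section.
\end{abstract}
\maketitle
\pagestyle{plain}

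\section{Introduction}

Let $X$ be a general plane section of an integral curve $C\subset\mathbb P^3_k$, where $k$ is algebraically closed. In characteristic $0$, Harris \cite{Harris} showed that $X$ is in uniform position: the Hilbert function of a subset of $X$ depends only on its cardinality. This implies that the general curve of least degree through $X$ is irreducible. A recent proof of the implication, by Bertini's theorem and induction on the degree, is in \cite[\S 2]{MNPT}.

In characteristic $p$ uniform position can fail, by an example of Rathmann \cite[Example 1.2]{Rath}. Bonacini \cite{Bo} proved that the irreducibility statement holds nevertheless. She sweeps out a hypersurface $S$ of the point--plane incidence variety by minimal curves, and shows that $k({\mathbb P^3}^{\vee})$ is algebraically closed in $k(S)$. This takes a Bertini irreducibility theorem, a criterion for the integrality of fibres, and four claims on fibred products.

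In \S 4 we prove her theorem without these tools, and without uniform position or monodromy groups. If a minimal curve is reducible, then some pairs of points of $X$ lie on a common component and some do not (\S 2). But as the plane moves, the pairs form a single irreducible threefold, so in a general plane they all behave alike. The standard facts we need are recalled in \S 3.

Moving the minimal curve in a family is also the first step of \cite{Bo}, which refers to \cite{GP} for it. The irreducibility of the variety of pairs is the classical reason why the monodromy of a plane section is doubly transitive; on this see \cite{Harris}, \cite{BH} and \cite[\S 2]{Kad}. Lowering a degree by trading a factor for a linear form occurs in \cite[\S 2]{MNPT}, and the components of minimal curves through certain sets over $\mathbb F_p$ are studied in \cite[\S 4]{DLZ}. What appears to be new is Lemma \ref{L:pairs}, and with it the observation that pairs suffice.

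\section{Preliminaries and notation}

Throughout, $k$ is an algebraically closed field of arbitrary characteristic, and points are closed points. We write $S_n$ for the space of forms of degree $n$ in $k[x_0,x_1,x_2]$. Plane curves are effective divisors. We call a plane curve \emph{irreducible} if its equation is irreducible, so irreducible plane curves are also reduced.

\begin{definition}
Let $X\subset\mathbb P^2$ be a nonempty finite set. A \emph{minimal curve} of $X$ is a curve $D$ of least degree containing $X$. Two distinct points of $X$ are \emph{joined} by $D$ if some irreducible component of $D$ contains both. Otherwise they are \emph{separated} by $D$.
\end{definition}

\begin{lemma}\label{L:pairs}
A reducible minimal curve of $X$ separates some pair of points of $X$ and joins some other pair.
\end{lemma}

\begin{proof}
Write the curve as $D=D_1+D_2+E$, where $D_1,D_2$ are irreducible (possibly equal) and $E\ge 0$. By minimality, $D_2+E$ misses a point $P_1\in X$, and $D_1+E$ misses a point $P_2\in X$. Then $P_i\in D_i$. The only component through $P_1$ is $D_1$, and it misses $P_2$. Hence $P_1$ and $P_2$ are distinct and separated.

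Let $L$ be the line through $P_1$ and $P_2$. Since $\deg(L+E)<\deg D$, the curve $L+E$ misses a point $Q\in X$. Then $Q\ne P_1,P_2$, and $Q\in D_i$ for $i=1$ or $i=2$. Hence $P_i$ and $Q$ are joined.
\end{proof}

\begin{example}[see {\cite[Example 1.2]{Rath}}]
Let $q\ge 3$ be a power of $p=\operatorname{char}k$, and let $C$ be the closure of $\{(u,u^q,u^{q^2}):u\in k\}$. In suitable affine coordinates a general plane section is $X=\mathbb F_q^2$, which is not in uniform position. Its minimal curves form the pencil $a(x^q-x)+b(y^q-y)=0$. The member $x^q-x=0$ consists of $q$ lines. It joins the pairs with the same abscissa and separates the others. So irreducibility can be expected only of the general minimal curve.
\end{example}

\section{The family of plane sections}

We use the following standard facts, besides elementary dimension theory.
\begin{enumerate}
\item[(a)] The image of a constructible set under a morphism of varieties is constructible (Chevalley). A dense constructible subset of an irreducible variety contains a nonempty open set. See \cite[II, Ex.~3.18, 3.19]{Hart}.
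\item[(b)] A projective morphism with finite fibres is finite \cite[III, Ex.~11.2]{Hart}.
\end{enumerate}

Let $C\subset\mathbb P^3$ be an integral curve, and choose coordinates so that $C$ does not lie in the plane $x_0=0$. For $t\in\mathbb A^3$ let $H_t$ be the plane
\[x_3=t_0x_0+t_1x_1+t_2x_2,\]
and put $X_t=C\cap H_t$. This identifies $\mathbb A^3$ with an open subset of ${\mathbb P^3}^{\vee}$. We use $x_0,x_1,x_2$ as coordinates on every $H_t$. The next lemma is routine: it says that a minimal curve of $X_t$ can be chosen algebraically in $t$.

\begin{lemma}\label{L:family}
There are a nonempty open set $U\subset\mathbb A^3$, an integer $s$ and a morphism $U\to S_s\setminus\{0\}$, $t\mapsto F_t$, such that for all $t\in U$ the section $X_t$ is finite and reduced and $F_t=0$ is a minimal curve of $X_t$.
\end{lemma}

\begin{proof}
Only finitely many points of $C$ are singular or lie on $x_0=0$. The planes that contain one of these, or contain the tangent line at a smooth point, form a set of dimension at most $2$. Let $U=\operatorname{Spec}A\subset\mathbb A^3$ be a nonempty affine open set avoiding them. For $t\in U$ the section $X_t$ is nonempty, finite, reduced and disjoint from $x_0=0$.

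By (b), the subscheme of $U\times C$ cut out by the equation of $H_t$ is $\operatorname{Spec}R$ for a finite $A$-algebra $R$. After shrinking $U$, the $A$-module $R$ is free. Each map
\[\rho_n\colon A\otimes_k S_n\longrightarrow R,\qquad F\longmapsto F/x_0^n,\]
is then a matrix with entries in $A$. The kernel of its value at $t$ is the space of forms of degree $n$ vanishing on $X_t$.

Comparing ranks, $\rho_0$ is injective and $\rho_n$ is not for large $n$. Let $s$ be the least integer with $\ker\rho_s\ne0$, and take $0\ne F\in\ker\rho_s$. As $\rho_{s-1}$ is injective, it has a nonzero minor $\delta$ of order $\dim S_{s-1}$. Shrink $U$ so that $F_t\ne0$ and $\delta(t)\ne0$ for all $t\in U$. Then $F_t$ vanishes on $X_t$. No nonzero form of degree $s-1$ does, and hence none of lower degree.
\end{proof}

\section{Irreducibility of the minimal curves}

\begin{theorem}[Bonacini \cite{Bo}]\label{T:main}
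Let $C\subset\mathbb P^3_k$ be an integral curve. For every plane $H$ in a dense open subset of ${\mathbb P^3}^{\vee}$, the general minimal curve of $C\cap H$ is irreducible. In particular, when the minimal curve is unique, it is irreducible.
\end{theorem}

\begin{proof}
Take $U$, $s$ and $F_t$ from Lemma \ref{L:family}, and let $D_t\subset H_t$ be the curve $F_t=0$. The variety
\[J=\{(H,P,Q)\in{\mathbb P^3}^{\vee}\times C\times C:\ P\ne Q,\ \ P,Q\in H\}\]
is a $\mathbb P^1$-bundle over the complement of the diagonal in $C\times C$. So it is irreducible of dimension $3$. Its open part $J_U$ lying over $U$ is the disjoint union of two sets $J_{\rm join}$ and $J_{\rm sep}$, according as $D_t$ joins or separates $P$ and $Q$.

Both sets are constructible. Indeed, $D_t$ separates $P$ and $Q$ if and only if there are forms $G,G'$ with
\begin{equation}\label{E:sep}
F_t=GG',\qquad G(Q)\ne0,\qquad G'(P)\ne0.
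\end{equation}
For if \eqref{E:sep} holds, every component of $D_t$ misses $P$ or $Q$. Conversely, if $P$ and $Q$ are separated, take for $G$ the product, with multiplicities, of the irreducible factors of $F_t$ vanishing at $P$. For each $e=0,\dots,s$, the conditions \eqref{E:sep} define a locally closed subset of $J_U\times S_e\times S_{s-e}$, and $J_{\rm sep}$ is the union of the projections of these subsets. By (a), it is constructible, and so is its complement $J_{\rm join}$.

By (a) again, two disjoint constructible subsets of $J$ cannot both be dense. So one of $J_{\rm join}$, $J_{\rm sep}$ has dimension at most $2$, and its image in the threefold $U$ misses a nonempty open set $U'$. For $t\in U'$, either $D_t$ joins no pair of points of $X_t$ or it separates none. By Lemma \ref{L:pairs}, $D_t$ is irreducible.

Finally, the reducible curves form a closed subset of $\mathbb P(S_s)$, namely the union of the images of the multiplication maps $\mathbb P(S_e)\times\mathbb P(S_{s-e})\to\mathbb P(S_s)$ for $0<e<s$. For $t\in U'$, the minimal curves of $X_t$ form a linear subspace of $\mathbb P(S_s)$ containing the irreducible curve $D_t$. Hence a dense open set of them are irreducible.
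\end{proof}

\begin{remark}
The same proof shows that, for an integral curve in $\mathbb P^r$ with $r\ge3$, the general hypersurface of least degree through a general hyperplane section is irreducible. In Lemma \ref{L:pairs} one takes for $L$ any hyperplane through $P_1$ and $P_2$, and $J$ becomes a $\mathbb P^{r-2}$-bundle, of dimension $r$.
\end{remark}

We close with the consequence for Hilbert functions, first proved in all characteristics in \cite{Bo2}. The deduction is the one in \cite[\S 4]{Bo}. Let $X\subset\mathbb P^2$ be a nonempty finite set whose minimal curves have degree $s$, and let $c_i$ be the first difference of its Hilbert function. Then $c_i=i+1$ for $0\le i<s$, and $c_i\le c_{i-1}$ for $i\ge s$ \cite{GMR}. Moreover, if $c_{i-1}=c_i>0$, the forms of degree $i$ vanishing on $X$ have a common factor of degree $c_i$ \cite{Davis}.

\begin{definition}
The Hilbert function of $X$ is \emph{of decreasing type} if $c_{i-1}=c_i>0$ occurs only when $c_i=s$.
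\end{definition}

\begin{corollary}
A general plane section $X$ of an integral curve in $\mathbb P^3_k$ has Hilbert function of decreasing type.
\end{corollary}

\begin{proof}
By Theorem \ref{T:main}, an irreducible form $F$ of degree $s$ vanishes on $X$. Suppose that $c_{i-1}=c_i>0$, so that $i\ge s$. The common factor of degree $c_i$ divides $x_j^{i-s}F$ for $j=0,1,2$. It therefore divides $F$, and $c_i=s$.
\end{proof}

\end{document}
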